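\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\bdn}{\operatorname{bdn}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\UU}{\mathfrak U}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title{$\NTP$ henselian valued fields with defect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
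Chernikov proved in \cite{Ch} that a henselian valued field of residue characteristic zero is $\NTP$ exactly when its residue field is. In residue characteristic $p>0$, the known necessary conditions allow separable defect extensions, while the known sufficient conditions exclude them. We close this gap for perfect henselian fields with dense archimedean value group. Such a field is $\NTP$ if and only if its finite extensions have uniformly finitely many cyclic extensions of degree $p$ and its leading term sort is $\NTP$. For bounded fields we use separated extensions to show that this sort carries no new structure. It follows that a bounded perfect henselian field of finite rank is $\NTP$ if and only if its residue field is, and that an infinitely ramified algebraic extension of $\QQ_p$ is $\NTP$ if and only if it is bounded. Finally, we exhibit a perfect henselian field of characteristic $p$ which is inp-minimal but not tame.
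\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete theory and $X$ one of its sorts. An \emph{inp-pattern} of depth $\kappa$ in $X$ consists of formulas $\phi_i(x,y_i)$, with $x$ a single variable of sort $X$, integers $r_i$, and parameters $b_{ij}$ from any sorts ($i<\kappa$, $j<\omega$). Each row $\{\phi_i(x,b_{ij}):j<\omega\}$ must be $r_i$-inconsistent, and each path $\{\phi_i(x,b_{i\eta(i)}):i<\kappa\}$ must be consistent. The \emph{burden} $\bdn(X)$ is the supremum of the depths of such patterns, and is $\infty$ if the depths are unbounded. A valued field is $\NTP$ if and only if the burden of its field sort is not $\infty$ (see \cite{Ch}), and it is \emph{inp-minimal} if this burden is $1$. All simple theories and all NIP theories are $\NTP$. Anscombe and Jahnke classified the NIP henselian valued fields in \cite{AJ}, and the corresponding problem for $\NTP$ is the subject of this article. We need some terminology.

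\begin{definition}
Let $(K,v)$ be a henselian valued field with value group $vK$ and residue field $Kv$ of characteristic $p>0$.
\begin{enumerate}
\item A finite extension $L$ of $K$ has \emph{defect} if $[L:K]>(vL:vK)[Lv:Kv]$.
\item $(K,v)$ is \emph{tame} if no finite extension has defect, $vK$ is $p$-divisible and $Kv$ is perfect.
\item $K$ is \emph{bounded} if it has finitely many separable extensions of each degree.
\item $K$ is \emph{uniformly $p$-bounded} if for every $n$ there is $N$ such that every extension of $K$ of degree at most $n$ has at most $N$ cyclic extensions of degree $p$.
\end{enumerate}
\end{definition}

The following theorem collects the earlier results closest to ours.

\begin{theorem}\label{known}
Let $(K,v)$ be a henselian non-trivially valued field with valuation ring $\OO$.
\begin{enumerate}[(1)]
\item If $Kv$ has characteristic zero, or if $(K,v)$ is algebraically maximal Kaplansky, then $(K,v)$ is $\NTP$ if and only if $Kv$ is. The residue field may carry extra structure.
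\item If $K$ is $\NTP$ of characteristic $p$, then it has finitely many Artin--Schreier extensions and is dense in its perfect hull.
\item If $(K,v)$ is $\NTP$ of mixed characteristic $(0,p)$ and $vK$ is dense and archimedean, then $vK$ is $p$-divisible and the Frobenius of $\OO/p\OO$ is onto.
\end{enumerate}
\end{theorem}

Part (1) goes back to Chernikov \cite{Ch} in residue characteristic zero; see \cite{CH} and \cite{To} for the general form. Part (2) is due to Chernikov, Kaplan and Simon \cite{CKS} and to Kuhlmann \cite{Ku2}. Part (3) is a case of Boissonneau's \cite[Proposition 1.4]{Bo}. The fields in (1) have no defect, but the conclusions of (2) and (3) do not exclude it. In the NIP setting there is no such gap: by \cite{AJ}, a perfect NIP henselian non-trivially valued field of characteristic $p$ is tame. Anscombe and Boissonneau pose the classification problem for $\NTP$ in \cite{AB}, where they put forward tameness together with an $\NTP$ residue field as a criterion. This leads to the following questions.

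\begin{question}\label{solved}[Solved]
Must a perfect $\NTP$ henselian non-trivially valued field of characteristic $p$ be tame? Which perfect henselian fields with dense archimedean value group are $\NTP$?
\end{question}

\begin{question}\label{open}[Open]
Which henselian valued fields of arbitrary rank, perfect or not, are $\NTP$?
\end{question}

We answer Question \ref{solved} with the theorem below. Here $\RV$ is the sort of leading terms, whose definition is recalled in Section 2.

\begin{theorem}\label{main}
Let $(K,v)$ be a perfect henselian valued field of residue characteristic $p>0$ with dense archimedean value group. The residue field may carry extra structure.
\begin{enumerate}[(1)]
\item If $(K,v)$ is $\NTP$, then $K$ is uniformly $p$-bounded.
\item If $K$ is uniformly $p$-bounded, then $\bdn(K)=\bdn(\RV)$.
\item If $K$ is bounded, then $\RV$ is stably embedded and pure, and
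$$\bdn(K)=\max\{1,\bdn(Kv)\},$$
where $\bdn(Kv)$ is computed in the residue field alone.
\end{enumerate}
\end{theorem}

The theorem makes no assumption on defect, and it applies to every perfectoid field. From it we deduce the next three statements.

\begin{corollary}\label{finiterank}
A bounded perfect henselian valued field of finite rank is $\NTP$ if and only if its residue field is $\NTP$.
\end{corollary}

\begin{corollary}\label{local}
Let $K$ be an infinitely ramified algebraic extension of $\QQ_p$, or a perfect algebraic extension of $\FF_p((t))$. The following are equivalent:
\begin{enumerate}
\item $(K,v)$ is $\NTP$;
\item $K$ is bounded;
\item $(K,v)$ is inp-minimal.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{counterexample}
For every prime $p$ there is a perfect inp-minimal henselian valued field of characteristic $p$, with value group $\QQ$ and algebraically closed residue field, which is not algebraically closed. All its proper finite extensions have defect, so it is not tame.
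\end{proposition}

To our knowledge, no $\NTP$ henselian field with a separable defect extension was known before. Corollary \ref{local} parallels Montenegro's theorem that a pseudo real closed field is $\NTP$ if and only if it is bounded \cite{Mo}.

The proof rests on two ideas from elsewhere. The first is due to Cubides Kovacsics and Delon \cite{CD}: an extension of algebraically closed valued fields whose types are definable has separated bases, and such bases compute all valuations. We use this to amalgamate valued fields canonically, hence compatibly with the Galois action. The second is due to Jahnke and Kartas \cite{JK}: in an elementary extension of a perfectoid field, the defect disappears when the valuation is coarsened by infinitesimals. They deduce Ax--Kochen--Ershov principles relative to a quotient of the valuation ring (see also \cite{JS,JKV}). The amalgam lets us work relative to $\RV$ instead. The reduction of burden to $\RV$ is modelled on \cite{CS,To}, although the quantifier elimination used there is not available here.

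Section 2 proves the stable embeddedness of $\RV$, and Section 3 completes the proof of Theorem \ref{main}. Section 4 contains the corollaries and the counterexample.

\section{Separated extensions and stable embeddedness}

In this section and the next, valuations are non-trivial of residue characteristic $p>0$. We write $K^a$ for the algebraic closure, $K^h$ for the henselization, $\OO_K$ for the valuation ring, $\mathfrak m_K$ for its maximal ideal, and $G_K$ for $\mathrm{Aut}(K^a/K)$. Monster models are denoted by $\UU$.

Let $\RV(K)=K^\times/(1+\mathfrak m_K)\cup\{0\}$, with quotient map $\rv$. We add a subscript when two valuations are present. The \emph{$\RV$-structure} of $K$ is the exact sequence
$$1\to (Kv)^\times\to \RV(K)\setminus\{0\}\to vK\to 0,$$
together with the field $Kv$, the order on $vK$, and any extra relations placed on $Kv$. An \emph{embedding} $\RV(K)\to\RV(L)$ is a multiplicative injection inducing embeddings of fields and of ordered groups. It need not preserve the extra relations unless it is called elementary. We say that $\RV$ is \emph{stably embedded and pure} if every subset of $\RV^n$ definable with parameters is definable with parameters in the $\RV$-structure. Our language has the ring operations, the map $\rv$, and a predicate for each $\emptyset$-definable relation of the $\RV$-structure.

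\begin{definition}
Let $C\subseteq D$ be valued fields.
\begin{enumerate}
\item A family $(e_i)$ in $D$ is \emph{separated} over $C$ if $v(\sum c_ie_i)=\min v(c_ie_i)$ for all finite linear combinations over $C$. The extension is \emph{separated} if every finite-dimensional $C$-subspace of $D$ has a separated basis.
\item A \emph{standard family} over $C$ consists of elements whose values are $\QQ$-independent modulo $vC$, together with units whose residues are algebraically independent over $Cv$.
\end{enumerate}
\end{definition}

Separated extensions were introduced by Baur \cite{Ba}. The monomials in a standard family $u$ are separated over $C$. Hence $\rv(u)$ determines the valued field $C(u)$ and the map $\rv$ on it.

\begin{theorem}[Cubides Kovacsics--Delon, {\cite[Theorem 1.9]{CD}}]\label{CDthm}
Let $C\subseteq D$ be algebraically closed valued fields. If the type over $C$ of every finite tuple from $D$ is definable, then the extension is separated.
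\end{theorem}

\begin{corollary}\label{gauss}
Let $C$ be algebraically closed, and let $u$ be a family of units whose residues are algebraically independent over $Cv$. Then $C\subseteq C(u)^a$ is separated.
\end{corollary}

\begin{proof}
The value of a polynomial at $u$ is the least value of its coefficients. By quantifier elimination, the finite subtuples of $u$ have definable types over $C$. Over a model, a tuple algebraic over a tuple with definable type again has definable type \cite[\S2.2]{CY}. Now apply Theorem \ref{CDthm}.
\end{proof}

The next construction is standard; compare \cite[Chapter 12]{HHM}.

\begin{lemma}\label{tensor}
Let $C$ be algebraically closed, $C\subseteq D$ a separated extension with $vD=vC$, and $C\subseteq E$ any valued field extension. The fraction field of $E\otimes_CD$ carries a valuation extending those of $E$ and $D$. Its value group is $vE$, and its residue field is the fraction field of $Ev\otimes_{Cv}Dv$. The valuation is preserved by every pair of isometric automorphisms of $E$ and $D$ which restrict to the same automorphism of $C$.
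\end{lemma}

\begin{proof}
Every finite-dimensional subspace $V\subseteq D$ has a separated basis $(e_i)$ consisting of units. Put $v(\sum x_i\otimes e_i)=\min v(x_i)$ on $E\otimes V$. Two such bases differ by an invertible matrix over $\OO_C$, and such a basis extends to one of any larger finite-dimensional space. So $v$ is well defined on $E\otimes_CD$, and it has the stated invariance.

The elements of non-negative value form the image of $\OO_E\otimes\OO_D$. The quotient of this ring by the elements of positive value is $Ev\otimes_{Cv}Dv$, which is a domain because $Cv$ is algebraically closed. Every non-zero element is the product of an element of $E^\times$ and an element of value $0$. It follows that $v$ is multiplicative, with the stated value group and residue field.
\end{proof}

We will use the following results on tame fields, which form an elementary class. They can be found in \cite{Ku}, in \S2.3, Lemma 3.7, Theorem 1.9 and Theorem 7.1 respectively.

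\begin{theorem}[Pank, Kuhlmann, Knaf--Kuhlmann]\label{tame}\leavevmode
\begin{enumerate}[(1)]
\item Let $F$ be henselian. Its ramification group is a closed normal pro-$p$ subgroup of $G_F$ and has a complement. The fixed fields in $F^a$ of the complements are exactly the tame fields $W$, algebraic over $F$, for which $Wv$ is the perfect hull of $Fv$ and $vW$ is the $p$-divisible hull of $vF$.
\item Let $A$ be tame and $E\subseteq A$ relatively algebraically closed, with $Av$ algebraic over $Ev$. Then $E$ is tame, $Ev=Av$, and $vA/vE$ is torsion-free.
\item Let $C$ be tame with divisible value group, $u$ a standard family over $C$, and $F\subseteq C(u)^a$ a finitely generated extension of $C$. Then $F^h=C(u')^h(z)$, where $u'$ is a finite standard family and $z$ is a unit whose residue is separable of degree $[F^h:C(u')^h]$ over $C(u')v$.
\item If $C\subseteq N$ is an immediate extension of tame fields, then $N$ embeds over $C$ in every tame $|N|^+$-saturated extension of $C$.
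\end{enumerate}
\end{theorem}

\begin{remark}\label{roots}
The map $\xi\mapsto\xi^p$ is bijective on the leading terms of a tame field. So in (1), $\RV(W)$ is the set of $p$-power roots in $\RV(F^a)$ of elements of $\RV(F)$, whatever the complement. Every embedding of $\RV(F)$ into the leading terms of a tame field extends uniquely to $\RV(W)$.
\end{remark}

The following variant of Kuhlmann's embedding theorem keeps track of leading terms.

\begin{lemma}\label{tameemb}
Let $C$ be tame with divisible value group, $N$ any valued field extension of $C$, and $M$ a tame $|N|^+$-saturated extension of $C$. Every embedding $\tau\colon\RV(N)\to\RV(M)$ over $\RV(C)$ is induced by an embedding $N\to M$ over $C$.
\end{lemma}

\begin{proof}
By Theorem \ref{tame}(1) and Remark \ref{roots} we may assume that $N$ is tame. Let $u$ be a maximal standard family of $N$ over $C$, and let $N_1$ be the relative algebraic closure of $C(u)$ in $N$. By Theorem \ref{tame}(2), $N_1$ is tame and $N_1\subseteq N$ is immediate. By Theorem \ref{tame}(4) it is enough to embed $N_1$. By saturation it is enough to embed each finitely generated subextension $F$ of $N_1$.

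Take $u'$ and $z$ as in Theorem \ref{tame}(3), and send $u'$ to any family with leading terms $\tau(\rv u')$. This defines an embedding of $C(u')$ inducing $\tau$, and it extends to $C(u')^h$. By Hensel's lemma, the image of the minimal polynomial of $z$ has a root in $M$ with residue $\tau(\rv z)$. Sending $z$ to this root embeds $F^h$. The embedding induces $\tau$, since the powers of $z$ below its degree are separated over $C(u')^h$.
\end{proof}

\begin{corollary}\label{tamemc}
Let $S$ be the complete theory of an $\RV$-structure with divisible value group. The theory of tame fields whose $\RV$-structure satisfies $S$ is model complete.
\end{corollary}

\begin{proof}
If $C\subseteq N$ are models, then $\RV(C)\prec\RV(N)$. So $\RV(N)$ embeds elementarily over $\RV(C)$ in $\RV(M)$, for $M\succ C$ sufficiently saturated. By Lemma \ref{tameemb}, $C$ is existentially closed in $N$, and Robinson's test applies.
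\end{proof}

We now turn to fields with defect. The next two lemmas are essentially contained in \cite{JK}, and we include their short proofs.

\begin{definition}
A perfect henselian field $(K,v)$ with densely ordered value group is \emph{almost unramified} if, for every $\varepsilon>0$ in $vK$, every finite extension of $K$ has a basis of integral elements whose discriminant has value less than $\varepsilon$.
\end{definition}

This is a first order condition for each degree, so it passes to elementary extensions.

\begin{lemma}\label{coarsen}
Let $(K,v)$ be almost unramified, and let $w$ be the coarsening of $v$ by a non-zero proper convex subgroup $\Delta$ with $v(p)\notin\Delta$. Then every finite extension of $(K,w)$ is unramified. In particular $(K,w)$ is tame, $wK$ is divisible and $G_K\cong G_{Kw}$.
\end{lemma}

\begin{proof}
Taking $\varepsilon\in\Delta$, we get a $w$-integral basis whose discriminant is a $w$-unit. Such a basis spans the integral closure of the valuation ring of $w$, which is therefore finite \'etale.
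\end{proof}

\begin{lemma}\label{rankone}
Let $(K,v)$ be perfect and henselian, with dense archimedean value group. It is almost unramified if $K$ has characteristic $p$, or $K^\times/K^{\times p}$ is finite, or the Frobenius of $\OO_K/p\OO_K$ is onto.
\end{lemma}

\begin{proof}
In characteristic $p$, replace an integral basis by its $p^n$-th roots. This divides the value of the discriminant by $p^n$.

Suppose that $K$ has characteristic $0$, and let $K^*\succ K$ be $\aleph_1$-saturated. Let $\Delta\subseteq vK^*$ consist of the elements smaller in absolute value than every positive element of $vK$, and let $w$ be the corresponding coarsening. Since $vK$ is dense in $\mathbb R$, saturation makes $wK^*$ divisible. The valuation $w$ is composed of a henselian valuation of residue characteristic $0$ and a valuation of rank one. The latter is spherically complete by saturation, since its chains of balls have countable cofinality. Hence $(K^*,w)$ has no defect.

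The field $K^*w$ is perfect. Indeed, if $K^\times/K^{\times p}$ is finite, then $(K^*w)^\times$ is finite modulo $p$-th powers. This fails in an imperfect field, because for $t$ not a $p$-th power the elements $t+c^p$ lie in distinct classes. Under the last hypothesis, a $w$-unit becomes $v$-integral after multiplication by the $p$-th power of a $w$-unit, and is then a $p$-th power modulo $p$.

So every finite extension of $K^*$ has a $w$-integral basis whose discriminant is a $w$-unit. After scaling by an element with value in $\Delta$, the basis is $v$-integral and its discriminant has value in $\Delta$. We conclude by $K\prec K^*$.
\end{proof}

\begin{remark}\label{bounded}
Let $K$ be bounded, perfect and henselian. By Kummer theory $K^\times/K^{\times n}$ is finite for all $n\geq1$, and hence so are $vK/n\,vK$ and $(Kv)^\times/(Kv)^{\times n}$. As in the last proof, $Kv$ is perfect. It is also bounded. If $K\prec L$, then all finite extensions of $L$ and of $Lv$ come from $K$ and $Kv$, and $vL=vK+n\,vL$ for all $n\geq 1$.
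\end{remark}

\begin{proposition}\label{embedding}
Let $K$ be bounded and almost unramified, and let $T$ be its elementary diagram. Let $B\subseteq L$ be small models of $T$, with $B\prec\UU$. Every embedding $\tau\colon\RV(L)\to\RV(\UU)$ over $\RV(B)$ is induced by an embedding $L\to\UU$ over $B$.
\end{proposition}

\begin{proof}
Choose a small model $A$ with $B\prec A\prec\UU$ and $\tau(\RV(L))\subseteq\RV(A)$. Put $G=G_B$. By Remark \ref{bounded}, $L^a=L\otimes_BB^a$, and similarly for $A$ and $\UU$. So $G$ is the absolute Galois group of each of these fields, and it acts isometrically on their algebraic closures.

\begin{claim}\label{equivariant}
The map $\tau$ extends to a $G$-equivariant embedding $\RV(L^a)\to\RV(A^a)$ over $\RV(B^a)$.
\end{claim}

By Remark \ref{bounded} we have $L^av=Lv\otimes_{Bv}B^av$ and $vL^a=vL+vB^a$. So every non-zero leading term of $L^a$ can be written as $\rv(x)\rv(\beta)\zeta$, with $x\in L$, $\beta\in B^a$ and $\zeta\in L^av$. Send it to
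$$\tau(\rv x)\,\rv(\beta)\,(\tau\otimes\mathrm{id})(\zeta).$$
To see that this is well defined, suppose that $v(x)+v(\beta)=0$. Since $vB\prec vL$, we get $v(x)\in vB$. Thus $x$ is the product of an element of $B$ and a unit of $L$, and the two ways of computing the image of $\rv(x)\rv(\beta)$ agree. On value groups our map is the $\QQ$-linear extension of $\tau$, so it preserves the order. Equivariance is clear from the formula. This proves the claim, and we still write $\tau$ for the extension.

\begin{claim}\label{base}
There are a coarsening $w$ of $v$ on $\UU$, as in Lemma \ref{coarsen}, and a small field $B\subseteq B^+\subseteq\UU$ such that:
\begin{enumerate}[(a)]
\item $w$ and $v$ have the same valuation ring on $A$;
\item $(B^+,w)$ is tame with divisible value group;
\item $B^+w$ and $Aw$ are linearly disjoint over $Bw$;
\item $(B^+B^a,w)$ is a separated extension of $B^a$ with the same value group.
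\end{enumerate}
\end{claim}

Take a small model $B_1\succ B$ with a value $\varepsilon>0$ below all positive elements of $vB$. Moving $B_1$ over $B$, we may assume that $\tp(A/B_1)$ is finitely satisfiable in $B$. Then $\varepsilon$ is below all positive elements of $vA$. Let $\Delta\subseteq v\UU$ consist of the elements smaller in absolute value than every positive element of $vA$. It is a convex subgroup because $vA$ is densely ordered. The corresponding coarsening $w$ satisfies (a). Since $\varepsilon\in\Delta$, Lemma \ref{coarsen} shows that $(B_1,w)$ is tame with divisible value group.

Let $e_1,\dots,e_n\in B_1$ be $w$-integral, and suppose that their residues are linearly dependent over $Aw$. Then $v(\sum a_ie_i)\geq\gamma$ for some positive $\gamma\in vA$ and some $a_i\in\OO_A$, one of which is $1$. By finite satisfiability we can find such $\gamma$ and $a_i$ in $B$. So the residues are dependent over $Bw$. Thus $B_1w$ and $Aw$ are linearly disjoint over $Bw$.

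Let $u$ be a family in $B_1$ lifting a transcendence basis of $B_1w$ over $Bw$, and let $B^+$ be the relative algebraic closure of $B(u)$ in $B_1$. Then (c) holds, and (b) follows from Theorem \ref{tame}(2). Since $B^+B^a\subseteq B^a(u)^a$, Corollary \ref{gauss} gives (d). This proves the claim.

\medskip

Put $D=B^+B^a=B^+\otimes_BB^a$. Apply Lemma \ref{tensor} to $(L^a,v)$ and $(D,w)$ over $B^a$, and call the resulting valued field $(\Omega,w)$. The group $G$ acts diagonally and isometrically on $\Omega$. It fixes the subfield $N$ generated by $L$ and $B^+$ pointwise.

By (a), we may regard $\tau$ as an embedding of $\RV(L^a)$ in $\RV_w(\UU^a)$. By (c), the fields $A^aw$ and $Dw$ are algebraically independent over the algebraically closed field $B^aw$, hence linearly disjoint over it. So $\tau\otimes\mathrm{id}$ embeds $\Omega w$ in $\UU^aw$. Since $w\Omega=vL^a$, we obtain an embedding
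$$\Theta\colon\RV_w(\Omega)\to\RV_w(\UU^a),\qquad \Theta(\rv(x)\zeta)=\tau(\rv x)\,(\tau\otimes\mathrm{id})(\zeta),$$
where $x\in L^a$ and $\zeta\in\Omega w$. It is $G$-equivariant, and it is the identity on $\RV_w(D)$.

As $w\UU$ is divisible and $\UU w$ is perfect, the $G$-invariant elements of $\RV_w(\UU^a)$ are those of $\RV_w(\UU)$. Therefore $\Theta$ maps $\RV_w(N)$ into $\RV_w(\UU)$. By (b) and Lemma \ref{tameemb}, this restriction of $\Theta$ is induced by an embedding $\iota$ of $N$, over $B^+$, into an elementary extension of $(\UU,v,w)$.

Let $x\in L^\times$, and choose $a\in A$ with $\rv_v(a)=\tau(\rv x)$. Then $w(\iota(x)/a-1)>0$, and so $v(\iota(x)/a-1)>0$. Hence the restriction of $\iota$ to $L$ induces $\tau$ for the valuation $v$. By saturation, there is such an embedding into $\UU$ itself.
\end{proof}

\begin{corollary}\label{pure}
In the theory of a bounded almost unramified field, $\RV$ is stably embedded and pure.
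\end{corollary}

\begin{proof}
Exactly as in Corollary \ref{tamemc}, Proposition \ref{embedding} shows that $T$ is model complete. Let $B\prec\UU$ be small, and let $\xi,\xi'\in\RV(\UU)^n$ have the same type over $\RV(B)$ in the $\RV$-structure. Choose a small model $B\prec L\prec\UU$ containing $\xi$, and an elementary embedding $\tau\colon\RV(L)\to\RV(\UU)$ over $\RV(B)$ with $\tau(\xi)=\xi'$. It is induced by an embedding of $L$ over $B$, which is elementary by model completeness. Hence $\tp(\xi/B)=\tp(\xi'/B)$, and the result follows by compactness.
\end{proof}

\section{Burden}

Our aim is to show that an inconsistent family of definable sets has only finitely many leading terms in common. The Galois-theoretic ingredient is the following lemma. Sections are understood to be continuous homomorphisms. Recall that if $\mathrm{cd}_p\,G\leq1$, then homomorphisms from $G$ lift along every epimorphism of profinite groups with pro-$p$ kernel \cite[I.3.4]{Se}.

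\begin{lemma}\label{sections}
Let $\mathcal G$ be a profinite group, $R$ a closed normal pro-$p$ subgroup, and $G=\mathcal G/R$. Assume that $\mathrm{cd}_p\,G\leq1$ and that $H^1(G,M)$ is finite for every finite $\FF_p[G]$-module $M$. For $j<\omega_1$, let $s_j\colon G\to\mathcal G$ be a section, and let $V_j$ be an open subgroup of $R$ which is normal in $\mathcal G$. Then some section is congruent to $s_j$ modulo $V_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Put $R_1=R$, and let $R_{i+1}$ be the closed subgroup generated by $R_i^p$ and $[R_i,R]$. Then $M_i=R_i/R_{i+1}$ is a profinite $\FF_p[G]$-module, and $M_{ij}=R_iV_j/R_{i+1}V_j$ is a finite quotient of it. By hypothesis, the cocycle groups $Z^1(G,M_{ij})$ are finite and the groups $Z^1(G,M_i)$ are profinite. Each $V_j$ contains some $R_i$. As there are uncountably many $j$, we find integers $d,e$ and a countably infinite set $J_1$ such that $R_e\subseteq V_j$ and $|Z^1(G,M_{ij})|\leq d$ for all $j\in J_1$ and $i<e$.

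We construct sections $t_i\colon G\to\mathcal G/R_i$ and infinite sets $J_i\subseteq J_1$ such that $t_i\equiv s_j$ modulo $R_iV_j$ for $j\in J_i$. Start with the identity $t_1$. Given $t_i$ with $i<e$, its lifts to $\mathcal G/R_{i+1}$ form a torsor under $Z^1(G,M_i)$, to which we transport the Haar probability measure.

For $j\in J_i$, let $S_j$ be the set of lifts congruent to $s_j$ modulo $R_{i+1}V_j$. The maps $t_i$ and $s_j$ together define a homomorphism
$$G\to\mathcal G/R_i\times_{\mathcal G/R_iV_j}\mathcal G/R_{i+1}V_j=\mathcal G/(R_i\cap R_{i+1}V_j).$$
It lifts to $\mathcal G/R_{i+1}$, so $S_j$ is not empty. Hence $S_j$ is a coset of the kernel of $Z^1(G,M_i)\to Z^1(G,M_{ij})$, and its measure is at least $1/d$. By Fatou's lemma some lift $t_{i+1}$ lies in infinitely many $S_j$, and these $j$ form $J_{i+1}$. Finally, any lift of $t_e$ to $\mathcal G$ is as required.
\end{proof}

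\begin{proposition}\label{amalgam}
Let $B\prec A^*$ be uniformly $p$-bounded tame fields with divisible value groups, possibly with extra structure on the residue field. Let $\phi(x,y)$ be a formula with $|x|=1$. For $j<\omega_1$, let $b_j$ be a tuple from $B$ and let $a_j\in A^*$ satisfy $\phi(x,b_j)$. If all the $a_j$ have the same leading term, and it is not in $\RV(B)$, then infinitely many of the formulas $\phi(x,b_j)$ are jointly consistent.
\end{proposition}

\begin{proof}
Rescaling by an element of $B$, we may assume that either $v(a_0)\notin vB$, or $a_0$ is a unit with residue outside $Bv$. As $B\prec A^*$, the element $a_0$ is a standard family over $B$. Extend it to a maximal standard family $(a_0,u)$ of $A^*$ over $B$. Each $(a_j,u)$ is then a maximal standard family with the same leading terms. So $a_0\mapsto a_j$ defines an embedding $\iota_j\colon B(a_0,u)\to A^*$ over $B(u)$ with $\rv\circ\,\iota_j=\rv$. By Zorn's lemma, extend all the $\iota_j$, keeping this property, to a common maximal domain $F\subseteq A^*$ algebraic over $B(a_0,u)$.

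\begin{claim}\label{wild}
The field $F$ is henselian, $A^*v$ is the perfect hull of $Fv$, and $vA^*$ is the $p$-divisible hull of $vF$.
\end{claim}

The $\iota_j$ extend to the henselization, which is immediate. So $F$ is henselian. Let $\zeta\in A^*v$ be separable over $Fv$, and lift its minimal polynomial to a monic $f\in\OO_F[X]$. The polynomials $f$ and $\iota_jf$ have roots in $A^*$ with residue $\zeta$. Matching these roots extends all the $\iota_j$ and preserves leading terms, so $\zeta\in Fv$ by maximality. As $A^*v$ is perfect and algebraic over $Fv$, it is the perfect hull.

Suppose that $z\in A^*$ has a value of prime order $\ell\neq p$ modulo $vF$. Replacing $z$ by some $z^{p^n}$, we may assume that $\rv(z^\ell)=\rv(c)$ with $c\in F$. By Hensel's lemma, $c$ and $\iota_j(c)$ have $\ell$-th roots in $A^*$ with leading term $\rv(z)$. Matching them contradicts maximality. So the torsion group $vA^*/vF$ is a $p$-group, which proves the claim.

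\medskip

Let $A_j$ be the relative algebraic closure of $B(a_j,u)$ in $A^*$. By Theorem \ref{tame}(2), it is tame and $\RV(A_j)=\RV(A^*)$. Let $T_0$ be the model complete theory that Corollary \ref{tamemc} attaches to $\RV(A^*)$. Then $A_j\prec A^*$, and $\phi$ is equivalent modulo $T_0$ to a formula $\exists z\,\theta(x,y,z)$ with $\theta$ quantifier free. Choose $z_j$ in $A_j$ such that $\theta(a_j,b_j,z_j)$ holds.

Use $\iota_j$ to identify $A_j$ with an extension of $F$ inside $F^a$, so that $a_j$ becomes $a_0$. By Claim \ref{wild} and Theorem \ref{tame}(1), $A_j$ is the fixed field of the image of a section $s_j\colon G\to G_F$, where $R$ is the ramification group and $G=G_F/R$. The group $G\cong G_{A_j}\cong G_{A_jv}$ is the absolute Galois group of a field of characteristic $p$, so $\mathrm{cd}_p\,G\leq1$. Since $A_j$ is uniformly $p$-bounded, $\mathrm{Hom}(U,\FF_p)$ is finite for every open $U\leq G$. By inflation and restriction, $H^1(G,M)$ is finite for every finite $\FF_p[G]$-module $M$.

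Let $V_j$ be the intersection of $R$ with an open normal subgroup of $G_F$ fixing the field coordinates of $z_j$. Lemma \ref{sections} gives a section $s$ and an infinite set $J$ such that $s\equiv s_j$ modulo $V_j$ for $j\in J$. The fixed field $A$ of $s(G)$ is tame, and it contains the field coordinates of $z_j$ for all $j\in J$.

By Remark \ref{roots}, $\RV(A)$ and all the $\RV(A_j)$ coincide inside $\RV(F^a)$. Their identification with $\RV(A^*)$ is independent of $j$, because it is the identity on $\RV(F)$. Transporting the $\RV$-structure of $A^*$ makes $A$ a model of $T_0$ containing $B$, so $B\prec A$. For $j\in J$, the quantifier free formula $\theta(a_0,b_j,z_j)$ holds in $A$, since it holds in $A_j$. Thus $a_0$ satisfies $\phi(x,b_j)$ in $A$ for all $j\in J$.
\end{proof}

For a set $Y$ and an element $c$, write $\rv(Y-c)=\{\rv(y-c):y\in Y\}$.

\begin{proposition}\label{kernel}
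Let $K\prec\UU$ be almost unramified and uniformly $p$-bounded. For every formula $\phi(x,y)$ with $|x|=1$ and every $r$, there is $n$ with the following property. If $Y_1,\dots,Y_n\subseteq\UU$ are defined by instances of $\phi$ and any $r$ of them have empty intersection, then for every $c\in\UU$,
$$\Big|\bigcap_{j=1}^n\rv(Y_j-c)\Big|<n.$$
\end{proposition}

\begin{proof}
Suppose not. By compactness there are an element $c$ and an $r$-inconsistent family $\{\phi(x,b_j):j<\omega_1\}$ such that the sets $\rv(\phi(\UU,b_j)-c)$ have infinitely many common elements. After a translation we may assume that $c=0$. Choose distinct non-zero common elements $\alpha_l$, for $l<\omega$, and elements $a_{lj}\in\phi(\UU,b_j)$ with $\rv(a_{lj})=\alpha_l$.

By saturation there is a value $\varepsilon>0$ all of whose multiples are smaller than $v(p)$ and than every $v(a_{lj}/a_{l0}-1)$. Let $w$ be the coarsening by the convex subgroup generated by $\varepsilon$. Then $\rv_w(a_{lj})=\rv_w(a_{l0})$, and these leading terms are distinct for distinct $l$.

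By Lemma \ref{coarsen}, $(\UU,w)$ is tame with divisible value group. Expand its residue field by the valuation induced by $v$, and by the pullbacks of any extra relations on $\UU v$. The formula $\phi$ can be expressed in this structure. Let $B$ be a small elementary substructure containing the $b_j$. The conditions
$$\phi(x_j,b_j),\qquad \rv_w(x_j)=\rv_w(x_0)\notin\RV_w(B)\qquad(j<\omega_1)$$
are finitely satisfiable by the $a_{lj}$, so they are realized in an elementary extension. Proposition \ref{amalgam} now contradicts $r$-inconsistency.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (1), which follows Boissonneau's method of lifting Artin--Schreier patterns \cite{Bo}. Assume that $(K,v)$ is $\NTP$. By Theorem \ref{known}(3) and Lemma \ref{rankone}, it is almost unramified. If $K$ is not uniformly $p$-bounded, some finite extension $K'$ of $\UU$ has infinitely many cyclic extensions of degree $p$. Take $w$ as in Lemma \ref{coarsen}. Then $K'w$ has infinitely many Artin--Schreier extensions. By \cite[Theorem 1.1]{Bo}, for some $r$ there are arbitrarily large finite arrays in $K'w$ with $r$-inconsistent rows and consistent paths for the formula
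$$\psi(x;y,z):\quad\exists t\,\big(x+z=y(t^p-t)\big).$$

Fix such an array, with at least two rows and $r$ columns. The parameters $y$ are non-zero, since a single point cannot lie in all the sets of another row. Lift the parameters, and one solution of each path, to $w$-integral elements of $K'$. Choose a $w$-unit $d$ such that $v(d)$ is at most the value of each lifted solution. By Hensel's lemma, a $w$-integral $x$ satisfies a lifted instance of $\psi$ if and only if its residue satisfies the original instance. So the lifted array has $r$-inconsistent rows and consistent paths for the formula $v(x)\geq v(d)\wedge\psi(x;y,z)$. As $(K',v)$ is interpretable in $\UU$, compactness contradicts $\NTP$.

\medskip

We turn to (2). The field $K$ is almost unramified by Lemma \ref{rankone}: in characteristic $0$, Kummer theory over $K(\mu_p)$ shows that $K^\times/K^{\times p}$ is finite. Patterns in $\RV$ pull back to the field, so $\bdn(\RV)\leq\bdn(K)$.

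Conversely, let $(\phi_i,r_i,b_{ij})$ be an inp-pattern in the field sort. Put $Y_{ij}=\phi_i(\UU,b_{ij})$, and let $n_i$ be given by Proposition \ref{kernel} for $\phi_i$ and $r_i$. We produce a pattern of the same depth in $\RV$. Its $i$-th row will be $(n_i+1)$-inconsistent and will consist of sets of the form
$$\rv(\phi_i(\UU,b)-c)\setminus W,\qquad |W|=n_i.$$
For each $i$ these sets form one definable family. So by compactness it suffices to treat finitely many rows, say $i<m$, and to find $N$ columns for any given $N$.

Let $\mathcal D$ be a non-principal ultrafilter on $\omega$, and let $\mathcal D^m$ be its $m$-th tensor power on $\omega^m$. Let $B$ be a small model containing the $b_{ij}$ for $i<m$. For each $\eta\in\omega^m$, choose $a_\eta\in B$ lying in $\bigcap_{i<m}Y_{i\eta(i)}$.

\begin{claim}\label{centre}
There is $c\in\UU$ such that $\eta\mapsto\rv(a_\eta-c)$ is not constant on any set in $\mathcal D^m$.
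\end{claim}

Let $a$ realize the limit of the types $\tp(a_\eta/B)$ along $\mathcal D^m$. Since the first row is $r_0$-inconsistent, $a\notin B$. Suppose first that $\{v(a-b):b\in B\}$ has a maximum, attained at $c\in B$. Then $\rv(a-c)\notin\RV(B)$. Every $\rv(a_\eta-c)$ lies in $\RV(B)$, so $c$ is as required.

Otherwise take $c=a$. Given $b\in B$, choose $b'\in B$ with $v(a-b')>v(a-b)$. The formula $v(x-b')>v(b-b')$ holds of $a$, hence of almost all $a_\eta$. Therefore $v(a_\eta-a)>v(b-a)$ for almost all $\eta$. Taking for $b$ any of the $a_\eta$ shows that $v(a_\eta-a)$ is not constant on a set in $\mathcal D^m$. This proves the claim.

\medskip

By Proposition \ref{kernel}, fewer than $n_i$ leading terms belong to $\rv(Y_{ij}-c)$ for $\mathcal D$-almost all $j$. Let $W_i$ be a set of size $n_i$ containing them, and put $Z_{ij}=\rv(Y_{ij}-c)\setminus W_i$. Any $n_i$ of the sets $Z_{ij}$ in row $i$ have a finite intersection, and this intersection misses $Z_{ij}$ for almost all $j$. So for $\mathcal D^{n_i+1}$-almost all choices of $n_i+1$ indices, the corresponding sets in row $i$ have empty intersection. On the other hand, Claim \ref{centre} gives $\rv(a_\eta-c)\in\bigcap_{i<m}Z_{i\eta(i)}$ for $\mathcal D^m$-almost all $\eta$.

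Now consider tuples in $\omega^{mN}$ which list $N$ indices for row $0$, then $N$ indices for row $1$, and so on. The projection of $\mathcal D^{mN}$ to any increasing sequence of coordinates is again a tensor power of $\mathcal D$. Hence almost every such tuple selects an array with $(n_i+1)$-inconsistent rows and consistent paths. This proves (2).

\medskip

For (3), a bounded field is uniformly $p$-bounded, so (2) applies, and $K$ is almost unramified. By Corollary \ref{pure}, $\bdn(\RV)$ can be computed in the $\RV$-structure. Touchard's formula for pure short exact sequences \cite{To}, which allows extra structure on the kernel and the quotient, gives
$$\bdn(\RV)=\max_{n\geq0}\Big(\bdn\big((Kv)^\times/(Kv)^{\times n}\big)+\bdn(n\,vK)\Big).$$
By Remark \ref{bounded}, this is $\max\{\bdn(Kv),\bdn(vK)\}$. Finally, an ordered abelian group which is finite modulo every $n\geq1$ is dp-minimal \cite{JSW}, so $\bdn(vK)=1$.
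\end{proof}

\section{Consequences and counterexample}

\begin{proof}[Proof of Corollary \ref{finiterank}]
The residue field is interpretable, which gives one direction. Assume that $Kv$ is $\NTP$. We argue by induction on the rank, the case of the trivial valuation being clear. Let $w$ be the coarsening of $v$ of rank one, and let $\bar v$ be the valuation induced on $Kw$. The field $(Kw,\bar v)$ is henselian, bounded and perfect (Remark \ref{bounded}), so it is $\NTP$ by induction. Regard $\bar v$ as extra structure on the residue field of $(K,w)$; then $v$ is definable.

If $Kw$ has characteristic $0$, we conclude by Theorem \ref{known}(1). If it has characteristic $p$ and $wK$ is dense, we conclude by Theorem \ref{main}(3). In the remaining case $Kw$ has characteristic $p$ and $wK\cong\mathbb Z$. Then $K$ has characteristic $0$, because it is perfect. Let $\mathfrak m$ be the maximal ideal of $w$. The group $Kw\cong(1+\mathfrak m)/(1+\mathfrak m^2)$ is a quotient of $(1+\mathfrak m)/(1+\mathfrak m)^p$, which embeds in the finite group $K^\times/K^{\times p}$. So $Kw$ is finite and $v=w$. By \cite{PR}, $(K,v)$ is elementarily equivalent to a finite extension of $\QQ_p$. It is therefore NIP, and in particular $\NTP$.
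\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
The value group is a non-cyclic subgroup of $\QQ$, so Theorem \ref{main} applies. The residue field is algebraic over $\FF_p$. It is either finite, or perfect and pseudo algebraically closed with procyclic Galois group. In the second case it is supersimple of rank one \cite{Hr}. So its burden is at most $1$, and $(2\Rightarrow3)$ follows from Theorem \ref{main}(3). The implication $(3\Rightarrow1)$ is trivial.

For $(1\Rightarrow2)$, let $R$ be the ramification group of $K$. The group $G_K/R$ is an extension of a procyclic group by a procyclic group, so it has finitely many open subgroups of each index. Fix $n$, and let $U\leq G_K$ be the preimage of the intersection of the open subgroups of $G_K/R$ of index at most $n$. If $N$ is an open normal subgroup of $G_K$ of index at most $n$, then $U\subseteq NR$. Hence $U/(U\cap N)$ is a $p$-group of order at most $n$. By Theorem \ref{main}(1), the maximal pro-$p$ quotient of $U$ is finitely generated. So there are finitely many possibilities for $U\cap N$, and therefore for $N$.
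\end{proof}

A finitely ramified algebraic extension of $\QQ_p$ is a finite extension of an unramified one, so it is $\NTP$ by Touchard's results on unramified fields \cite{To}. Corollary \ref{local} therefore completes the list: an algebraic extension of $\QQ_p$ is $\NTP$ as a valued field if and only if it is finitely ramified or bounded.

\begin{proof}[Proof of Proposition \ref{counterexample}]
The ramification group of $\FF_p((t))$ is non-trivial, as the polynomial $X^p-X-t^{-1}$ shows. Let $\sigma\neq1$ belong to it, and let $K$ be the fixed field of $\sigma$ in $\FF_p((t))^a$. Then $K$ is perfect and henselian. Its absolute Galois group is procyclic and non-trivial, so $K$ is bounded and not algebraically closed. By Corollary \ref{local} it is inp-minimal.

The field $K$ contains the maximal tame extension of $\FF_p((t))$. Hence its residue field is $\FF_p^a$, and its value group is divisible by every prime other than $p$. Since $K$ is perfect, $vK=\QQ$. Thus every finite extension of $K$ is immediate, and every proper one has defect.
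\end{proof}

Question \ref{open} is not settled here. Our argument treats one archimedean level of the value group at a time, and we do not know whether Corollary \ref{finiterank} holds in infinite rank or for imperfect fields. For unbounded fields, Theorem \ref{main} reduces $\NTP$ to the structure induced on $\RV$, but does not describe that structure.

\end{document}
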